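\documentclass[12pt,a4paper]{article}

\usepackage{enumerate}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainrepeat}{Theorem \ref{theo:main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Br}{Br}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iEnd}{\underline{\mathrm{End}}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\sVec}{\mathrm{sVec}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Mb}{\mathbb{M}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
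\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}

\begin{document}

\title{The partition functions of two-dimensional\\ spin state sum models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The partition functions of the spin state sum models of Barrett and Tavares are
classified, over any field and for an arbitrary crossing map. Each is given by a
closed formula in terms of the vertex amplitude and a finite list of integers,
every one a square or twice a square, and all such lists occur. In characteristic
zero it follows that the values on even spin structures determine those on odd
ones, and that the known necessary condition for a model to detect spin structure
is sufficient. The least number of states needed for each partition function is
then found. Over the complex numbers the classification is extended to
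non-orientable surfaces with a pin$^-$ structure.
\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to determine exactly which invariants of closed spin
surfaces are computed by the state sum models of Barrett and Tavares \cite{BT}.

A state sum model assigns a number to a triangulated surface by summing a product
of local weights over finitely many states. In the models of Fukuma, Hosono and
Kawai \cite{FHK} the weights are the structure constants of a semisimple algebra.
Over $\Cb$, Wedderburn's theorem then gives a complete list of the partition
functions: on a surface $\Sigma_g$ of genus $g$ they are the sums
$R^{2-2g}\sum_i n_i^{2-2g}$. Here $R$ is the amplitude of a vertex and the $n_i$
are the sizes of the matrix blocks.

A spin state sum model has one more ingredient. The surface is immersed in $\Rb^3$
and the dual graph is projected to the plane, where its edges may cross. The data
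are a special Frobenius algebra $A$, with Frobenius form $\varepsilon$, and a
crossing map $\lambda\colon A\otimes A\to A\otimes A$. The main theorem of
\cite{BT} says that the partition function is $R\varepsilon(\eta^g)$ for an even
spin structure and $R\varepsilon(\chi\eta^{g-1})$ for an odd one, where $\eta$ and
$\chi$ are central elements of $A$ with $\eta^2=\chi^2$.

That theorem leaves $\eta$ and $\chi$ undetermined. They depend on $\lambda$, which
may be any involutive solution of the Yang--Baxter equation compatible with the
Frobenius structure, so Wedderburn's theorem no longer gives the answer. In
\cite{BT} they are computed for some crossings made from bicharacters, and by
computer algebra for all crossings on $\Cb^n$ with $n\le4$. More examples are in
the thesis of Tavares \cite{Tavares}.

In related work, Novak and Runkel \cite{NR} and Runkel and Szegedy \cite{RS}
construct spin and $r$-spin state sums from an algebra in a given symmetric
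category, and Turzillo \cite{Turzillo} extends the models of \cite{BT} to pin$^-$
surfaces. The case in which $A$ is a superalgebra and $\lambda$ is the graded flip
is well understood. In particular the one-generator Clifford algebra gives
$2^{1-g}P(s)$, where $P(s)=\pm1$ is the parity of the spin structure $s$
\cite{MS,Gunningham,BT,RS}. At the other extreme, Carqueville, Meir and Szegedy
\cite{CMS} characterise the invariants of $r$-spin field theories with values in
an arbitrary rigid abelian category with finite-dimensional Hom spaces. For $r=2$
the even and odd values in genus $g\ge2$ can then be any two linear combinations of
geometric sequences. Neither line of work decides what an arbitrary crossing on a
finite set of states can produce.

The paper is arranged as follows. The models are recalled in \S\ref{sec:models}. In
\S\ref{sec:reduction} it is shown that every model in characteristic zero can be
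replaced by a superalgebra whose diagrams satisfy the same linear relations. In
positive characteristic an algebra in the Verlinde category is used instead. This
step rests on theorems of Deligne \cite{Deligne} and of Coulembier, Etingof and
Ostrik \cite{CEO}. The idea of using Deligne's theorem to remove an unknown
symmetry is taken from the classification of triangular Hopf algebras by Etingof
and Gelaki \cite{EG}. Whistler \cite{Whistler} has recently applied the same
theorem to partition functions of graphs.

The classification is proved in \S\ref{sec:partition}.

\begin{mainrepeat}
Let $k$ be a field and $R\in k^\times$. A function of closed connected spin
surfaces is the partition function of a spin state sum model over $k$ with vertex
amplitude $R$ if and only if it has the form
\[
Z(\Sigma_g,s)=R^{2-2g}\Big(\sum_{i=1}^{M}a_i^{2-2g}
   +P(s)\,2^{1-g}\sum_{j=1}^{N}c_j^{2-2g}\Big),
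\]
where $M+N\ge1$ and the $a_i,c_j$ are positive integers with $a_i\ne0$ and
$2c_j\ne0$ in $k$.
\end{mainrepeat}

Each term of this sum already appears among the examples of \cite{BT}. The new
statement is that no crossing gives anything else.

In characteristic zero the elements $\eta$ and $\chi$ are themselves determined
(theorem \ref{theo:zero}). Every eigenvalue of $(R^2\eta)^{-1}$ is either the
square of an integer, and then $\chi=\eta$ on the eigenspace, or twice such a
square, and then $\chi=-\eta$. Consequently the condition $\eta\ne\chi$, shown in
\cite{BT} to be necessary for detecting spin structure, is also sufficient. The
least number of states that realises $Z$ is $Z(S^2)/R^2$. As examples, the
partition functions of all crossings on $\Cb^n$ and on the symmetric Frobenius
algebra $\Mb_n(\Cb)$ are listed for every $n$ (corollary \ref{cor:lists}). Some
crossings that come from no bicharacter are given in example \ref{ex:exotic}.

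The pin$^-$ models are treated in \S\ref{sec:pin}. Their partition functions are
classified by lists of Gaussian integers (theorem \ref{theo:pin}). Finally,
\S\ref{sec:cat} explains how far the classification extends to algebras in other
categories.

\section{Spin state sum models}\label{sec:models}

This section puts the definitions of \cite{BT} in the algebraic form used below.
All surfaces are closed and connected, and $k$ is a field.

Let $A\ne0$ be a finite-dimensional unital algebra over $k$ with multiplication
$m$. Let $\varepsilon\colon A\to k$ be a linear map such that $b=\varepsilon m$ is
non-degenerate, and let $B\in A\otimes A$ be the inverse of $b$, so that
\begin{equation}\label{eq:snake}
(b\otimes\id)(\id\otimes B)=\id=(\id\otimes b)(B\otimes\id).
\end{equation}
These data form a \emph{planar model} with vertex amplitude $R\in k^\times$ if
$R\,m(B)=1$. The number of states is $\dim A$. The Nakayama automorphism $\sigma$
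is defined by $\varepsilon(yz)=\varepsilon(\sigma(z)y)$.

\begin{definition}
A \emph{spin state sum model} is a planar model with a linear map
$\lambda\colon A\otimes A\to A\otimes A$ such that, with
$\lambda_1=\lambda\otimes\id$ and $\lambda_2=\id\otimes\lambda$,
\begin{enumerate}[(S1)]
\item $(b\otimes\id)\lambda_2=(\id\otimes b)\lambda_1$,
\item $\lambda(\id\otimes m)=(m\otimes\id)\lambda_2\lambda_1$,
\item $\lambda^2=\id$,
\item $\lambda_1\lambda_2\lambda_1=\lambda_2\lambda_1\lambda_2$,
\item $(\id\otimes b)\lambda_1(\id\otimes B)=(b\otimes\id)\lambda_2(B\otimes\id)$.
\end{enumerate}
\end{definition}

The left-hand side of (S5) is the curl $\varphi\colon A\to A$, and the axioms imply
$\varphi^2=\id$ \cite[\S4]{BT}. Write $m_4$ for the product of four factors. For
$\alpha,\beta\in\{0,1\}$ put $B_\alpha=(\varphi^\alpha\otimes\id)B$ and
\begin{equation}\label{eq:handle}
h_{\alpha\beta}=m_4(\id\otimes\lambda\otimes\id)(B_\alpha\otimes B_\beta),
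\qquad \eta=h_{00},\qquad \chi=h_{11}.
\end{equation}
Thus $h_{\alpha\beta}$ is the value of a handle whose two loops carry $\alpha$ and
$\beta$ curls.

\begin{theorem}[{\cite[lemma 4.10, theorem 4.11]{BT}}]\label{theo:BT}
The elements $\eta$ and $\chi$ are central in $A$, and
\begin{equation}\label{eq:BT}
Z(\Sigma_g,s)=
\begin{cases}
R\,\varepsilon(\eta^g)&(P(s)=1)\\
R\,\varepsilon(\chi\eta^{g-1})&(P(s)=-1).
\end{cases}
\end{equation}
\end{theorem}
The proof given there is diagrammatic and does not depend on the field.

Three operations on models will be needed.
\begin{itemize}
\item Two models with the same $R$ have a \emph{direct sum} $A\oplus A'$, in which a
line of $A$ crosses a line of $A'$ by the flip $y\otimes z\mapsto z\otimes y$. The
axioms hold because the flip is natural for all linear maps. The mixed terms in
\eqref{eq:handle} vanish, so the partition functions add.
\item Any two models have a \emph{tensor product}, formed by tensoring each pair of
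structure maps. The vertex amplitudes and the partition functions multiply.
\item A model can be \emph{rescaled} by replacing $(\varepsilon,B,R)$ with
$(t\varepsilon,t^{-1}B,tR)$. This multiplies $Z(\Sigma)$ by $t^{\Eu(\Sigma)}$, where
$\Eu$ is the Euler characteristic.
\end{itemize}

\begin{example}\label{ex:basic}
Suppose a planar model is graded by an abelian group, that $m$ and $\varepsilon$
preserve degree, and that $b$ is symmetric. Let $\tilde\lambda$ be a bicharacter
with $\tilde\lambda(f,h)\tilde\lambda(h,f)=1$, and let $\lambda$ be the flip
multiplied by $\tilde\lambda(f,h)$ on $A_f\otimes A_h$. Then (S1)--(S4) hold, and
both sides of (S5) act on $A_h$ by $\tilde\lambda(h,h)$. This is a special case of
\cite[lemma 4.3]{BT}.

For $2\ne0$ in $k$, let $\Cl=k\oplus k\theta$ be the superalgebra with $\theta$ odd
and $\theta^2=1$, and put $\varepsilon_{\Cl}(1)=1$, $\varepsilon_{\Cl}(\theta)=0$.
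The \emph{basic models} are
\begin{equation}\label{eq:basic}
\big(\Mb_a(k),\ Ra\Tr\big)\qquad\text{and}\qquad
\big(\Mb_c(k)\otimes\Cl,\ 2Rc\,{\Tr}\otimes\varepsilon_{\Cl}\big),
\end{equation}
with the flip and the graded flip respectively. They are defined whenever $a$,
respectively $2c$, is non-zero in $k$.
\end{example}

\section{Reduction of the crossing}\label{sec:reduction}

In this section an arbitrary crossing is exchanged for the symmetry of one fixed
category, at the price of changing the algebra. The field $k$ is assumed to be
algebraically closed.

\subsection{The category of a model}

Given a spin state sum model, let $\Dc$ be the monoidal category whose objects are
the formal powers $A^{\otimes n}$, $n\ge0$. Its morphisms are the linear maps
obtained from $m,b,B,\lambda$ and identities by composition, tensor product and
linear combination. They include the unit $R\,m(B)$, the form $\varepsilon$, and the
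elements $\eta$ and $\chi$.

\begin{lemma}\label{lem:symmetric}
The category $\Dc$ is rigid, and it has a symmetry whose value on $A\otimes A$ is
$\lambda$.
\end{lemma}
\begin{proof}
Rigidity is \eqref{eq:snake}. By (S3) and (S4), $\lambda$ generates an action of the
symmetric group $\mathfrak S_n$ on $A^{\otimes n}$. The block transpositions are
therefore involutive and obey the hexagon identities. For naturality it is enough,
by (S3), to move one line across each generator in one direction. For $m$ this is
(S2), and for $\lambda$ it is (S4). For $b$, axioms (S1) and (S3) give
$(b\otimes\id)\lambda_2\lambda_1=\id\otimes b$. For $B$, apply (S1) to the middle
three factors of $B\otimes y\otimes B$ and use \eqref{eq:snake}. This gives
$\lambda_1(\id\otimes B)=\lambda_2(B\otimes\id)$, and so
$\lambda_2\lambda_1(\id\otimes B)=B\otimes\id$.
\end{proof}

A \emph{symmetric tensor category} will mean a $k$-linear abelian rigid symmetric
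monoidal category in which objects have finite length and $\Hom(\one,\one)=k$. It
has \emph{moderate growth} if, for each object $X$, the length of $X^{\otimes n}$ is
bounded by an exponential in $n$.

Let $\Vc$ be the category $\sVec$ of finite-dimensional super vector spaces if $k$
has characteristic zero, and the Verlinde category $\Ver_p$ if $k$ has
characteristic $p$. The following properties of $\Ver_p$ are used \cite{Ostrik}. It
is semisimple, with self-dual simple objects $L_1=\one,L_2,\dots,L_{p-1}$ of
categorical dimensions $1,2,\dots,p-1$. For $p=2$ it is the category of vector
spaces. For $p>2$,
\begin{equation}\label{eq:fusion}
L_2\otimes L_j\cong L_{j-1}\oplus L_{j+1}\qquad(L_0=L_p=0),
\end{equation}
the object $\Pi=L_{p-1}$ is the odd line of a copy of $\sVec$, and
$\Pi\otimes L_j\cong L_{p-j}$. In characteristic zero the odd line is also written
$\Pi$. So $\Cl=\one\oplus\Pi$ is an algebra in $\Vc$ unless $p=2$.

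Three published results are needed.
\begin{enumerate}[(T1)]
\item \cite[\S9.4]{Majid} Let $U$ be a $k$-linear strong monoidal functor, not
necessarily symmetric, from a small rigid symmetric monoidal category to
finite-dimensional vector spaces. There is a cotriangular Hopf algebra $H$ such that
$U$ lifts to a symmetric monoidal functor into the symmetric tensor category of
finite-dimensional $H$-comodules.
\item \cite{Deligne} In characteristic zero, a symmetric tensor category of moderate
growth has a faithful exact $k$-linear symmetric monoidal functor to $\sVec$.
\item \cite[theorem 1.1]{CEO} In characteristic $p$, a semisimple symmetric tensor
category of moderate growth has such a functor to $\Ver_p$.
\end{enumerate}

\begin{definition}
A \emph{spin algebra} in a symmetric tensor category is a Frobenius algebra $S$ with
$R\,m(B)=1$ and $\varphi^2=\id$, where the curl is formed using the symmetry of the
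category. Its elements $\eta,\chi\colon\one\to S$ and its partition function are
defined by \eqref{eq:handle} and \eqref{eq:BT}.
\end{definition}

\begin{theorem}\label{theo:reduction}
For every spin state sum model there is a $k$-linear symmetric monoidal functor
$F\colon\Dc\to\Vc$, which is faithful in characteristic zero. The object $S=F(A)$ is
a spin algebra with the same vertex amplitude and the same partition function as
the model.
\end{theorem}
\begin{proof}
By lemma \ref{lem:symmetric}, (T1) applies to the tautological faithful functor from
$\Dc$ to vector spaces. This gives a faithful symmetric monoidal functor $\Dc\to\Cc$,
where $\Cc$ is a category of finite-dimensional comodules. The length of
$X^{\otimes n}$ in $\Cc$ is at most $(\dim_kX)^n$, so $\Cc$ has moderate growth. In
characteristic zero, compose with the functor of (T2).

In characteristic $p$, first pass to the quotient $\overline{\Cc}$ of $\Cc$ by the
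negligible morphisms. It is a semisimple symmetric tensor category, and the
quotient functor takes each indecomposable object to a simple object or to zero
\cite{EOss}. This functor does not increase length, so $\overline{\Cc}$ has moderate
growth and (T3) applies to it.

The functor $F$ preserves the Frobenius algebra identities and the equations
$R\,m(B)=1$ and $\varphi^2=\id$. It takes $\lambda$ to the symmetry of $S\otimes S$.
Being $k$-linear, it fixes the endomorphisms of the unit object, and the numbers
\eqref{eq:BT} are among these.
\end{proof}

\subsection{Decomposition into blocks}

A spin algebra is separable, because $R(m\otimes\id)(\id\otimes B)$ is a bimodule map
that splits $m$. The separable algebras in $\Vc$ are known. For $\sVec$ the next lemma
is the graded form of Wedderburn's theorem. For $\Ver_p$ it is recorded by Etingof
\cite[\S3]{Etingof}, using \cite{EO}, and that argument is written out here for
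completeness. Write $\iEnd(X)=X\otimes X^*$.

\begin{lemma}\label{lem:blocks}
A separable algebra $S$ in $\Vc$ is a finite direct sum of algebras
$\iEnd(X)\otimes E$ with $X\ne0$ and $E=\one$ or $\Cl$. The case $E=\Cl$ does not occur
in characteristic two. When it does occur, $X$ can be chosen so that
$\Hom(X,\Pi\otimes X)=0$, and to be purely even in characteristic zero.
\end{lemma}
\begin{proof}
For $p=2$ this is Wedderburn's theorem. Otherwise the argument uses only the fusion
rules, so characteristic zero is covered by reading $p=3$. The facts about module
categories are in \cite[\S\S7.8--7.10]{EGNO}.

The right $S$-modules form a semisimple module category $\Mc$ over $\Vc$ with finitely
many simple objects, and $S$ is the internal endomorphism algebra of the regular
module. A decomposition of $\Mc$ thus gives one of $S$, and $\Mc$ may be assumed
indecomposable.

Tensoring with $L_2$ acts on the simple modules by the adjacency matrix of a connected
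graph, possibly with loops. The Frobenius--Perron dimensions of the modules form a
positive eigenvector, so the norm of the graph is $2\cos(\pi/p)$. The connected graphs
of norm less than $2$ are the $ADE$ diagrams and the graphs $T_n$, where $T_n$ is a path
with $n$ vertices and a loop at the last one \cite{EO}. The norm is $2\cos(\pi/h)$, with
$h=n+1$ for $A_n$, $h=2n+1$ for $T_n$, and $h$ even in types $D$ and $E$. Hence the graph
is $A_{p-1}$ or $T_{(p-1)/2}$.

Let $Y$ be the module at the first vertex. By \eqref{eq:fusion}, $L_j\otimes Y$ is vertex
number $j$ in type $A$ and vertex number $\min(j,p-j)$ in type $T$. So the internal
endomorphism algebra $E$ of $Y$ is $\one$ in type $A$ and $\one\oplus\Pi$ in type $T$. The
category of $E$-modules is equivalent to $\Mc$ and so is semisimple. In type $T$ this
forces the product $\Pi\otimes\Pi\to\one$ to be non-zero, giving $E\cong\Cl$.

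Every module has the form $X\otimes Y$, and in type $T$ one can take $X$ to be a sum of
objects $L_j$ with $j<p/2$. Such an $X$ has no summand in common with $\Pi\otimes X$.
Applying this to the regular module gives
$S\cong X\otimes E\otimes X^*\cong\iEnd(X)\otimes E$.
\end{proof}

The summands are called \emph{blocks}. Distinct blocks of a spin algebra are orthogonal
for $b$. Each block is therefore a spin algebra with the same $R$, and $\eta$, $\chi$ and
$Z$ are sums over the blocks.

\section{Partition functions}\label{sec:partition}

\subsection{The classification}

It remains to evaluate one block. Its Frobenius form need not be symmetric, and it is
the equation $\varphi^2=\id$ that makes the answer integral. Let $\tr$ denote the
categorical trace on $\iEnd(X)$, which in $\sVec$ is the supertrace. Put $\delta=1$ and
$\varepsilon_E=\id$ if $E=\one$, and $\delta=2$ if $E=\Cl$.

\begin{lemma}\label{lem:block}
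Let $S=\iEnd(X)\otimes E$ be a block of a spin algebra in $\Vc$, with $X$ chosen as in
lemma \ref{lem:blocks}. There are an automorphism $u$ of $X$ and a positive integer $a$
with $u^2=1$, $\tr u=a$ and $\delta a\ne0$ in $k$, such that
\begin{equation}\label{eq:form}
\varepsilon(y)=R\delta a\,({\tr}\otimes\varepsilon_E)(uy).
\end{equation}
The curl acts on $\iEnd(X)$ by conjugation with $u$, and
\begin{equation}\label{eq:block}
\varepsilon(1)=R\delta a^2,\qquad \eta=\frac{1}{R^2\delta a^2}\,1,\qquad
\chi=(-1)^{\delta-1}\eta .
\end{equation}
\end{lemma}
\begin{proof}
A Frobenius form amounts to an isomorphism $S\to S^*$ of right modules, and
${\tr}\otimes\varepsilon_E$ is one such form. Hence
$\varepsilon(y)=({\tr}\otimes\varepsilon_E)(xy)$ for an invertible element
$x\colon\one\to S$. By the choice of $X$ one has $\Hom(\one,S)=\Hom(X,X)$. So $S$ is the
tensor product in $\Vc$ of the Frobenius algebras $(\iEnd(X),\tr(x\,\cdot))$ and
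$(E,\varepsilon_E)$, and $m(B)$, $\varphi$ and $h_{\alpha\beta}$ can be computed on each
factor separately.

For the first factor, write $\sum e_{lm}\otimes e_{ml}$ for the inverse of the bilinear
form $\tr(yz)$. It is understood that every reordering of symbols is made with the
symmetry of $\Vc$. With this convention the trace is cyclic, and
\begin{equation}\label{eq:units}
\sum e_{lm}\,y\,e_{ml}=\tr(y)1,\qquad \sum\tr(y\,e_{lm})\,e_{ml}=y.
\end{equation}
These identities hold in any rigid symmetric category: when each line is drawn as a
pair of oppositely oriented $X$-strands, the two sides join the same endpoints. They
give
\[
B=\sum e_{lm}x^{-1}\otimes e_{ml},\qquad m(B)=\tr(x^{-1})1,\qquad \varphi(y)=xyx^{-1},
\]
and therefore
\begin{align*}
h_{\alpha\beta}
&=\sum\big(x^{\alpha}e_{lm}x^{-1-\alpha}\big)\big(x^{\beta}e_{rs}x^{-1-\beta}\big)\,
   e_{ml}\,e_{sr}\\
&=x^\alpha\sum\tr\big(x^{-2-\alpha}e_{rs}\big)\,e_{sr}=x^{-2}.
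\end{align*}
For $E=\Cl$ one has $B=1\otimes1+\theta\otimes\theta$, $m(B)=2$,
$\varphi(\theta)=-\theta$ and
\[
h_{\alpha\beta}=\sum_{i,j\in\{0,1\}}(-1)^{\alpha i+\beta j+ij}=2(-1)^{\alpha\beta}.
\]
Combining the two factors,
\begin{equation}\label{eq:combined}
R\delta\tr(x^{-1})=1,\qquad \eta=\delta x^{-2},\qquad \chi=(-1)^{\delta-1}\eta.
\end{equation}

Since $\varphi^2=\id$, the element $x^2$ is central in $\iEnd(X)$. By \eqref{eq:units},
\[
\tr(x)1=\sum e_{lm}\,x^2x^{-1}e_{ml}=x^2\tr(x^{-1}).
\]
As $\tr(x^{-1})\ne0$, it follows that $x^2$ is a scalar. Write $x=\mu u$ with
$\mu\in k^\times$ and $u^2=1$.

The trace of $u$ is the image in $k$ of an integer $a$. Indeed, if $2\ne0$ it is the
difference of the categorical dimensions of the two eigenobjects of $u$, and in
characteristic two $u$ is an ordinary unipotent matrix. Changing the signs of $\mu$ and
$u$ if necessary, $a\ge0$. The first equation of \eqref{eq:combined} now reads
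$\mu=R\delta a$. This shows $\delta a\ne0$ and gives \eqref{eq:form} and
\eqref{eq:block}.
\end{proof}

The field is now allowed to be arbitrary again.

\begin{theorem}\label{theo:main}
Let $k$ be a field and $R\in k^\times$. A function of closed connected spin surfaces is
the partition function of a spin state sum model over $k$ with vertex amplitude $R$ if
and only if it has the form
\begin{equation}\label{eq:main}
Z(\Sigma_g,s)=R^{2-2g}\Big(\sum_{i=1}^{M}a_i^{2-2g}
   +P(s)\,2^{1-g}\sum_{j=1}^{N}c_j^{2-2g}\Big),
\end{equation}
where $M+N\ge1$ and the $a_i,c_j$ are positive integers with $a_i\ne0$ and $2c_j\ne0$
in $k$.
\end{theorem}
\begin{proof}
Extending scalars to the algebraic closure does not change $Z$. By theorem
\ref{theo:reduction} and lemma \ref{lem:blocks}, $Z$ is then a sum over the blocks of
$S$. By \eqref{eq:BT} and \eqref{eq:block}, a block contributes
$P(s)^{\delta-1}(R^2\delta a^2)^{1-g}$. This proves \eqref{eq:main} if $S\ne0$. The case
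$S=0$ can arise only in characteristic $p$. Then $Z=0$, which is \eqref{eq:main} with
$M=p$, $N=0$ and all $a_i=1$.

Conversely, the basic models \eqref{eq:basic} are defined over $k$. After extension of
scalars they are the blocks of lemma \ref{lem:block} with $X$ a sum of copies of $\one$
and $u=1$. Their direct sums realise every function \eqref{eq:main}.
\end{proof}

\subsection{Models in characteristic zero}

In characteristic zero the functor $F$ is faithful, so information passes back from $S$
to $A$. Call the unordered list
\[
(a_1^2,\dots,a_M^2,\,2c_1^2,\dots,2c_N^2)
\]
the \emph{type} of the model, and let $n_d$ be the multiplicity of $d$ in it. No positive
integer is both a square and twice a square, so the type determines the $a_i$ and the
$c_j$.

\begin{theorem}\label{theo:zero}
A spin state sum model over a field of characteristic zero has the following
properties.
\begin{enumerate}[(i)]
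\item Its type, and hence its whole partition function, is determined by $R$ and the
values of $Z$ on even spin structures.
\item There are non-zero orthogonal central idempotents $1_d\in A$, one for each $d$
with $n_d>0$, such that $\sum_d1_d=1$, $\varepsilon(1_d)=R\,d\,n_d$ and
\[
\eta=\sum_d\frac{1_d}{R^2d},\qquad
\chi=\sum_{d\text{ a square}}\frac{1_d}{R^2d}\ -
     \sum_{d\text{ twice a square}}\frac{1_d}{R^2d}.
\]
\item If $\eta\ne\chi$ then $Z$ distinguishes the two parities in every genus $g\ge1$.
If $\eta=\chi$ it does so in none.
\item The sum $D=\sum_d d\,n_d$ of the type satisfies
\[
D=\varepsilon(1)/R=Z(S^2)/R^2\le\dim A.
\]
There is a model with the same $R$ and $Z$ that has exactly $D$ states.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The even values are $\sum_d n_d(R^2d)^{1-g}$ for $g\ge0$. Geometric sequences with
distinct ratios are linearly independent, so the $n_d$ are determined.

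(ii) Let $f_d\in k[t]$ take the value $1$ at $(R^2d)^{-1}$ and the value $0$ at
$(R^2d')^{-1}$ for all other $d'$ in the type. Put $1_d=f_d(\eta)$, which is central by
theorem \ref{theo:BT}. The remaining assertions can be checked over the algebraic
closure. There $\Hom_{\Dc}(\one,A)$ is a subalgebra of $A$ containing $\eta$ and $\chi$.
The functor $F$ embeds it in $S$ as a unital algebra and preserves $\varepsilon$. By
\eqref{eq:block}, $F(1_d)$ is the sum of the units of the $n_d$ blocks with
$\delta a^2=d$, and these blocks all have the same $\delta$. So the assertions hold in
$S$, and therefore in $A$.

(iii) By (ii), $\eta\ne\chi$ exactly when $N>0$. The even and odd values of $Z$ differ by
$2R^{2-2g}\sum_j(2c_j^2)^{1-g}$, and a non-empty sum of positive rationals is not zero.

(iv) The equalities follow from (ii), and the direct sum of basic models of the given
type has dimension $D$. For the inequality, work over the algebraic closure and let $n$
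be the dimension of $S$ as an ungraded vector space. In each block the supertrace $a$ of
the involution $u$ is at most the ungraded dimension of $X$. Hence $D\le n$.

A standard growth estimate shows that $n\le\dim A$. The group $\mathfrak S_r$ acts on
$A^{\otimes r}$ through $\lambda$ and on $S^{\otimes r}$ by graded permutations. Applying
$F$ shows that an element of the group algebra that annihilates $A^{\otimes r}$ also
annihilates $S^{\otimes r}$. So each irreducible representation occurring in
$S^{\otimes r}$ occurs in $A^{\otimes r}$. Its multiplicity in $S^{\otimes r}$ is at most
the dimension of the commutant of $\mathfrak S_r$. That dimension is at most
$(r+1)^{n^2}$, since $\mathfrak S_r$ permutes the matrix units of $S^{\otimes r}$ up to
sign, with at most this many orbits. Thus $n^r\le(r+1)^{n^2}(\dim A)^r$ for all $r$.
Taking $r$-th roots and letting $r\to\infty$ completes the proof.
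\end{proof}

Part (iii) fails in odd characteristic $p$. The direct sum of $p$ copies of $\Cl$ has
$\chi=-\eta\ne\eta$, but its partition function is zero.

\subsection{Examples}

In these examples $k=\Cb$. The first gives many crossings on a fixed algebra.

\begin{example}[Twisted group algebras]\label{ex:group}
Let $A$ be a twisted group algebra of a finite abelian group $G$, with basis $t_h$, unit
$t_1$ and relations $t_ft_h=\omega(f,h)t_ht_f$. Put $\varepsilon(t_1)=R|G|$ and
$\varepsilon(t_h)=0$ for $h\ne1$. Then $b$ is symmetric and
$B=(R|G|)^{-1}\sum_ht_h\otimes t_h^{-1}$. Choose a bicharacter $\psi$ with
$\psi(f,h)\psi(h,f)=1$ and use $\tilde\lambda=\omega\psi^{-1}$ in example \ref{ex:basic}.
Orthogonality of characters gives
\[
\eta=\frac1{R^2|G|^2}\sum_{f,h}\tilde\lambda(f^{-1},h)\,t_ft_ht_f^{-1}t_h^{-1}
=\frac1{R^2|G|^2}\sum_{f,h}\psi(f,h)\,1=\frac1{R^2d}\,1,
\]
where $d$ is the index in $G$ of the radical of $\psi$. By theorem \ref{theo:zero}(ii) the
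type consists of $|G|/d$ copies of $d$.

The group $\Zb_a^2$ has the non-degenerate bicharacter $\xi^{ij'-i'j}$, where $\xi$ is a
primitive $a$-th root of unity, and $\Zb_2$ has $(-1)^{ij}$. So $d=a^2$ is attained
whenever $G$ has a quotient $\Zb_a^2$, and $d=2c^2$ whenever it has a quotient
$\Zb_2\times\Zb_c^2$.
\end{example}

\begin{corollary}\label{cor:lists}
\begin{enumerate}[(i)]
\item The types of the models with algebra $\Cb^n$ are exactly the partitions of $n$ in
which each part is a square or twice a square.
\item The types of the models with algebra $\Mb_n(\Cb)$ and $\varepsilon=Rn\Tr$ are exactly
those consisting of $n^2/d$ copies of $d$, where $d=a^2$ with $a\mid n$, or $d=2c^2$ with
$2c\mid n$.
\end{enumerate}
\end{corollary}
\begin{proof}
On $\Cb^n$ the equation $R\,m(B)=1$ forces $\varepsilon$ to equal $R$ on each minimal
idempotent, so $D=n$. Each partition is realised by a direct sum of the untwisted group
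algebras of the groups $\Zb_a^2$ and $\Zb_2\times\Zb_c^2$.

The algebra $\Mb_n(\Cb)$ has only one non-zero central idempotent. By theorem
\ref{theo:zero}(ii) only one value of $d$ occurs, and $d\,n_d=n^2$. This gives the
divisibility conditions. Conversely, $\Mb_n(\Cb)$ is a twisted group algebra of $\Zb_n^2$,
and for even $n$ it is also one of $\Zb_2^2\times\Zb_{n/2}^2$. Example \ref{ex:group}
supplies the crossings.
\end{proof}

For fixed $R$ and $n=2,3,\dots,9$, the number of partition functions on $\Cb^n$ is
therefore $2,2,4,4,6,6,10,11$. The first three cases agree with the computer calculation
in \cite[example 4.15]{BT}.

The last example shows that there are models outside the bicharacter construction, so
that theorem \ref{theo:main} could not be proved by examining gradings of $A$. It is an
analogue of the non-standard symmetries of Gurevich \cite{Gurevich}, and uses the
relation between Frobenius algebras and Temperley--Lieb diagrams that appears in the
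work of Banica \cite{Banica}.

\begin{example}[Planar models with $\varepsilon(1)=4R$]\label{ex:exotic}
Every such planar model has a crossing with $\varphi=\id$ and $Z=(2R)^{2-2g}$.

To see this, rescale so that $R=1$. By the planar spider theorem \cite{MR}, the value of
a connected diagram without crossings depends only on its numbers of inputs and
outputs. Any diagram without crossings therefore reduces to a standard diagram, labelled
by the non-crossing partition that it induces on its legs, with a factor
$\varepsilon(1)=4$ for each closed component. This reduction is the same for all the
algebras in question.

One of them is $A_0=\Mb_2(\Cb)$ with $\varepsilon=2\Tr$. Doubling each line turns its
standard diagrams with $r$ legs into non-zero multiples of the non-crossing pairings of
$2r$ points. These are the classical basis of the $\mathrm{SL}_2$-invariants in
$A_0^{\otimes r}$. Because they are independent, every linear relation between diagrams
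without crossings that holds in $A_0$ also holds in $A$. Because they span, the flip of
$A_0$ is a linear combination of such diagrams. Define $\lambda$ on $A$ by the same
combination. Then (S1)--(S5), $\varphi=\id$ and $\eta=\chi=\frac14\,1$ are relations that
hold in $A_0$, so they hold in $A$.

Two instances are the matrix algebras with $\varepsilon(y)=\Tr(xy)$ and
\[
x=2R\,\mathrm{diag}\big(e^{i\pi/3},1,e^{-i\pi/3}\big)\qquad\text{or}\qquad
x=2R\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
In both, $R\Tr(x^{-1})=1$ and $\Tr x=4R$. The automorphism $\sigma(y)=x^{-1}yx$ has order
six in the first case and infinite order in the second. A bicharacter model has
$\sigma^2=\id$ \cite[lemma 4.3]{BT}, so neither is of that kind. In particular
$\sigma^2=\id$ does not follow from (S1)--(S5), contrary to a remark in
\cite[\S III]{Turzillo}.
\end{example}

\section{Models with half twists}\label{sec:pin}

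The same method applies to the models of Turzillo \cite{Turzillo} for unoriented
surfaces. In this section $k=\Cb$. A \emph{half twist algebra} is a spin state sum model
with a linear map $\tau\colon A\to A$ such that
\begin{equation}\label{eq:twist}
\begin{aligned}
b(\id\otimes\tau)&=b(\tau\otimes\id),&\qquad \tau m&=m\lambda(\tau\otimes\tau),\\
\lambda(\tau\otimes\id)&=(\id\otimes\tau)\lambda,& \tau^2&=\varphi.
\end{aligned}
\end{equation}
Assigning $\tau$ to each right-handed half twist of the ribbon graph gives an invariant
of surfaces with a pin$^-$ structure \cite{Turzillo}. Such a structure is described by a
quadratic enhancement $q\colon H_1(\Sigma,\Zb_2)\to\Zb_4$, which has a Brown invariant
$\Br(q)\in\Zb_8$.

On an orientable surface the partition function is that of the underlying spin model,
and $\Br(q)$ is $0$ for even parity and $4$ for odd parity. A non-orientable surface is a
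connected sum of $n_+$ projective planes with $q=1$ on the generator and $n_-$ with
$q=-1$. Then $\Eu(\Sigma)=2-n_+-n_-$ and $\Br(q)=n_+-n_-$. Its diagram has one vertex and
a row of $n_++n_-$ loops, each carrying a half twist, so that
\begin{equation}\label{eq:crosscap}
Z(\Sigma,q)=R\,\varepsilon\big(\kappa_+^{n_+}\kappa_-^{n_-}\big),\qquad
\kappa_\pm=m(\id\otimes\tau^{\pm1})B.
\end{equation}

By the third equation of \eqref{eq:twist}, lemma \ref{lem:symmetric} and theorem
\ref{theo:reduction} remain true when $\tau$ is added to the generators of $\Dc$. The
superalgebra $S$ then has an even map $\tau$ satisfying \eqref{eq:twist} for the graded
flip, and it gives the same values \eqref{eq:crosscap}. As $\tau^4=\id$, this map is a
graded anti-automorphism. It therefore fixes $1$ and permutes the blocks, and the first
equation of \eqref{eq:twist} gives $\varepsilon\tau=\varepsilon$.

Define a set of Gaussian integers by
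\[
W=\big(\Zb\cup(1+i)\Zb\cup(1-i)\Zb\cup2i\Zb\big)\setminus\{0\},
\]
and for $w\in W$ put
\[
Z_w(\Sigma,q)=(R|w|)^{\Eu(\Sigma)}\,(w/|w|)^{\Br(q)}.
\]

\begin{lemma}\label{lem:pin}
A block of $S$ that is preserved by $\tau$ has partition function $Z_w$ for some $w\in W$.
\end{lemma}
\begin{proof}
In this proof the $e_{lm}$ are ordinary elementary matrices and $\Ad v$ denotes
conjugation by $v$. Suppose first that $\rho$ is an ordinary anti-automorphism of
$\Mb_n(\Cb)$ with $\rho^2=\Ad v$, where $v^2=1$ and $\Tr v\ne0$. Write
$\rho(y)=Jy^TJ^{-1}$. Then $J=\nu vJ^T$ for a scalar $\nu$. Transposing $vJ=\nu J^T$ gives
$J^Tv^T=\nu J$, so $\rho(v)=\nu^2v$. Taking traces shows that $\nu=\pm1$ and $\rho(v)=v$.
The inverse of $\rho$ is obtained by replacing $J$ with $J^T$, which leaves $\nu$
unchanged. The identity $\sum e_{lm}ye_{lm}=y^T$ now yields
\begin{equation}\label{eq:rho}
\sum e_{lm}\,y\,\rho^{\pm1}(e_{ml})=\nu\,v\,\rho^{\pm1}(y).
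\end{equation}

Let $u,a,\delta$ be as in lemma \ref{lem:block}. It will be shown that there is a $w\in W$
with
\begin{equation}\label{eq:kappa}
|w|^2=\delta a^2,\qquad \kappa_+=\frac1{R\bar w}\,1,\qquad \kappa_-=\frac1{Rw}\,1.
\end{equation}

Suppose $\delta=1$. The block is $\Mb_n(\Cb)$, graded by $\gamma=\Ad\Gamma$, where $\Gamma$
is the parity operator of $X$. Put $v=\Gamma u$. Then $v$ commutes with $\Gamma$, $v^2=1$
and $\Tr v=a$. By \eqref{eq:form}, $B=(Ra)^{-1}\sum e_{lm}v\otimes e_{ml}$. Define $\rho$ by
$\tau=\rho$ on even elements and $\tau=i\rho$ on odd ones. This is an ordinary
anti-automorphism, and $\rho^2=\gamma\varphi=\Ad v$. It commutes with $\gamma$, so
$\rho(\Gamma)=t\Gamma$ with $t=\pm1$. Since
\[
\tau^{\pm1}=\tfrac{1\pm i}2\,\rho^{\pm1}+\tfrac{1\mp i}2\,\gamma\rho^{\pm1},
\]
equation \eqref{eq:rho} with $y=v$ and $y=v\Gamma$ gives
\[
\kappa_\pm=\frac{\nu}{Ra}\Big(\frac{1\pm i}2+t\,\frac{1\mp i}2\Big)1.
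\]
If $t=1$, take $w=\nu a$. If $t=-1$, take $w=i\nu a$. In the second case
$\Tr\Gamma=\Tr\rho(\Gamma)=-\Tr\Gamma$, so $n$ is even. Then $a=\Tr v$ is even and $w\in W$.

Suppose $\delta=2$. The block is $\Mb_n(\Cb)\otimes\Cl$, and $\tau$ restricts to an
anti-automorphism $\rho$ of the even part $\Mb_n(\Cb)$ with $\rho^2=\Ad u$. The element
$\tau(\theta)$ is odd and commutes with the even part, so $\tau(\theta)=\zeta\theta$ for a
scalar $\zeta$. From $1=\tau(\theta^2)=-\tau(\theta)^2$ it follows that $\zeta=\pm i$. Here
\[
B=\frac1{2Ra}\sum\big(e_{lm}u\otimes e_{ml}+e_{lm}u\theta\otimes e_{ml}\theta\big),
\]
so \eqref{eq:rho} with $v=y=u$ gives $\kappa_\pm=\nu(1+\zeta^{\pm1})(2Ra)^{-1}1$. Take
$w=\nu a(1+\zeta)$.

This proves \eqref{eq:kappa}. As $\varepsilon(1)=R|w|^2$, substitution in
\eqref{eq:crosscap} gives $Z_w$ on non-orientable surfaces. In each case
$(w/|w|)^4=(-1)^{\delta-1}$, so \eqref{eq:block} gives $Z_w$ on orientable surfaces too.
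\end{proof}

\begin{theorem}\label{theo:pin}
Let $o(\Sigma)$ be $1$ if $\Sigma$ is orientable and $0$ otherwise. The partition functions
of half twist algebras with vertex amplitude $R$ are exactly the functions
\[
Z(\Sigma,q)=\sum_{l=1}^{M}Z_{w_l}(\Sigma,q)
   +2\,o(\Sigma)\sum_{j=1}^{N}Z_{w'_j}(\Sigma,q)
\]
with $M+N\ge1$ and $w_l,w'_j\in W$.
\end{theorem}
\begin{proof}
The map $\tau^2=\varphi$ preserves every block of $S$, so $\tau$ fixes some blocks and
exchanges the others in pairs. The fixed blocks are covered by lemma \ref{lem:pin}. On an
exchanged pair $\kappa_\pm=0$, because $B$ is a sum over blocks and distinct blocks
multiply to zero. The two blocks of a pair have the same value of $\varepsilon(1)$, since
$\varepsilon\tau=\varepsilon$. Hence they have the same $\delta$ and $a$, and the pair
contributes $2o(\Sigma)Z_{w'}$ with $w'=a(1+i)^{\delta-1}$.

For the converse, the following basic cases satisfy \eqref{eq:twist}, and their values
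of $w$ are read off from the proof of lemma \ref{lem:pin}.
\begin{itemize}
\item The model $\Mb_a(\Cb)$ of \eqref{eq:basic}, with $\tau$ the transpose, has $w=a$.
\item The model $\Cl$, with $\tau(\theta)=\pm i\theta$, has $w=1\pm i$.
\item Give $\Mb_3(\Cb)$ the flip, the form $\varepsilon(y)=R\Tr(vy)$ with
$v=\mathrm{diag}(-1,1,1)$, and $\tau(y)=Jy^TJ^{-1}$ with
$J=(1)\oplus\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Both curls and
$\tau^2$ equal $\Ad v$, and $\tau(v)=v$. Applying $\tau$ under the trace gives
$\Tr(vy\tau(z))=\Tr(v\tau(y)z)$. Here $a=1$ and $\nu=-1$, so $w=-1$.
\end{itemize}
The three operations of \S\ref{sec:models} extend to half twist algebras. A tensor
product, rescaled to have vertex amplitude $R$, multiplies the values of $w$. The values
listed generate $W$ under multiplication, so every $Z_w$ occurs. The algebra
$\Cb\oplus\Cb$, with vertex amplitude $1$, the flip, and $\tau$ exchanging the summands,
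has partition function $2o(\Sigma)$. Tensor products with it and direct sums give all the
remaining functions.
\end{proof}

\section{Categorical generalisations}\label{sec:cat}

It is proposed in \cite[\S5]{BT} that further models be sought among Frobenius algebras
in other symmetric categories. In the proof of theorem \ref{theo:main}, the vector space
$A$ served only to produce a category $\Cc$ of moderate growth. Formula \eqref{eq:main}
therefore holds for every spin algebra in a symmetric tensor category of moderate growth
over an algebraically closed field. Such algebras give no new partition functions.

The growth hypothesis cannot be removed. For $t\in\Cb\setminus\Zb$, Deligne's symmetric
tensor category $\mathrm{Rep}(\mathrm{GL}_t)$ has an object $X$ of dimension $t$
\cite{DeligneSt}. The calculation in lemma \ref{lem:block}, with $x=Rt\,\id_X$, makes
$\iEnd(X)$ a spin algebra with $Z=(Rt)^{2-2g}$. This is not of the form \eqref{eq:main}.
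So the integrality in theorem \ref{theo:main} does not follow from the diagrammatic moves
alone, and it depends on the set of states being finite.

The results above classify partition functions. They do not classify the crossing maps
themselves, and example \ref{ex:exotic} shows that very different models can have the
same type.

\end{document}
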